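\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand{\Tub}{\operatorname{Tub}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\eps}{\epsilon}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\title{Short proofs of hyperbolicity and rigidity\\
for plane Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a field. The group $Cr_2(k)$ of birational self-maps of
$\PP^2_k$ acts isometrically on an infinite-dimensional hyperbolic
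space $\HH$. An element $g$ is \emph{hyperbolic} when its translation
length $L(g)$ is positive, and $\lambda(g)=e^{L(g)}$ is its dynamical
degree. Shepherd-Barron [SB] obtained two main results about this
action: an effective lower bound for $L(g)$ for certain quadratic
maps, and the rigidity, and usually the tightness of a power, of
every hyperbolic map. This paper gives simpler proofs of both.

For the first, let $g=\sigma\alpha$, where
$\sigma(x,y,z)=(yz,xz,xy)$ and $\alpha$ is a linear involution. Let
$P,Q,R$ be the vertices of the triangle $\Delta=\{xyz=0\}$. Apply
$\alpha$ and $\sigma$ alternately to $P$, to get
\[
P_0=P,\quad P_1=\alpha(P_0),\quad P_2=\sigma(P_1),\quad
P_3=\alpha(P_2),\ \dots,
\]
and define $Q_n$ and $R_n$ likewise. Following [SB], $g$ is \emph{in
$(p,q,r)$-general position} if the $p+q+r$ points
$P_0,\dots,P_{p-1},Q_0,\dots,Q_{q-1},R_0,\dots,R_{r-1}$ are distinct
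and only $P_0,Q_0,R_0$ lie on $\Delta$.

\begin{theorem}[= Theorem \ref{bound}]\label{first}
\leavevmode
\begin{enumerate}
\item[(1)] If $g$ is in $(p,q,r)$-general position and
$1/p+1/q+1/r<1$, then $g$ is hyperbolic. If moreover $p\le q\le r$,
then $L(g)\ge\log(2-3\cdot2^{-p/2})$.
\item[(2)] If $0<\eps<1/3$, $p\ge12/\eps$ and $g$ is in
$(p,p,p)$-general position, then $g$ is hyperbolic and
$\log2-\eps<L(g)\le\log2$.
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of [SB]. The proof there attaches a signed graph
to $g$, classifies the possible graphs and studies the spectra of
their lattices, finite and infinite, in the spirit of McMullen [M].
Here we just write the equation $g\theta=\lambda\theta$ in
co-ordinates. Hyperbolicity then follows from the Cauchy--Schwarz
inequality, and the bound from a geometric series. The use of such
eigenvectors goes back to Cantat [C] and to Boucksom, Favre and
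Jonsson [BFJ]. The series is a form of the description of $\lambda$
by orbit lengths due to Bedford and Kim [BK], who also show that
longer orbits give larger dynamical degree.

The second result concerns an arbitrary hyperbolic map. Rigidity and
tightness, which were introduced by Cantat and Lamy [CL], are defined
in Section \ref{rigidity}.

\begin{theorem}[= Theorems \ref{rigid} and \ref{tight}]\label{second}
Let $g\in Cr_2(k)$ be hyperbolic.
\begin{enumerate}
\item[(1)] $g$ is rigid.
\item[(2)] Suppose either that $k$ is finite, or that $\lambda(g)$ is
neither a quadratic unit nor, when $\ch k=p>0$, a power of $p$. Then,
for all sufficiently divisible $n$, the element $g^n$ is tight and
its normal closure $\ncl{g^n}$ does not contain $g$.
\end{enumerate}
\end{theorem}

This contains Theorem 1.3 of [SB], and its complement for finite
fields. In [SB] rigidity is reached by building an algebraic group
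from a group chunk and analysing its actions on minimal rational
surfaces; the noetherian property is one step in that construction.
We apply Hilbert's basis theorem directly to the conditions
$\deg(g^{-i}fg^i)\le D$, and this gives rigidity over every field,
with no algebraic groups.

Algebraic groups are still needed for (2), where we follow the
outline of [SB] and of Cantat's appendix to [DP]. However, the
classical Frattini argument replaces the analysis of semi-simple
groups and minimal surfaces, and the spectral gap theorem of Blanc
and Cantat [BC] is not used. In characteristic $p$ we do not need the
hypothesis of [SB] that $k$ be algebraic. That hypothesis was first
removed by Cantat, Guirardel and Lonjou [CGL], using the theorem of
Jung and van der Kulk; here it is enough to take the limit of
$\deg(g^{n+1})/\deg(g^n)$. As in [SB], the passage from tightness to
normal subgroups is the small cancellation theorem of [CL].

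No result of [SB] is used below.

\section{Hyperbolic space}\label{space}

This section fixes notation and lists standard facts, for which see
[C] and [CL].

Let $\cB$ be the set of points of $\PP^2_{\bar k}$, infinitely near
points included. Let $l$ be the class of a line and $e_x$ the
exceptional class of $x\in\cB$. The group $Cr_2(k)$ acts linearly on
the space of real vectors $al-\sum c(x)e_x$ with $\sum c(x)^2<\infty$.
It preserves the intersection form, for which $l$ and the $e_x$ are
orthogonal, $(l.l)=1$ and $(e_x.e_x)=-1$. The space $\HH$ is the sheet
of the hyperboloid $(z.z)=1$ through $l$, with $\cosh d(z,z')=(z.z')$.
For $f\in Cr_2(k)$ we have
\[
\deg f=\cosh d(l,fl),\qquad L(f)=\inf_{z\in\HH}d(z,fz),
\]
\[
\lambda(f)=e^{L(f)}=\lim_{n\to\infty}(\deg f^n)^{1/n}\le\deg f.
\]
So $\lambda(f)$ is unchanged by extending $k$. The function
$z\mapsto d(z,fz)$ is convex along geodesics. (The smaller space
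formed from the closed points over $k$, which is used in [SB], would
serve equally well in Section \ref{rigidity}.)

The classification of isometries gives the following two facts.

\begin{enumerate}
\item[(H1)] There is a vector $\theta\ne0$ with $(\theta.\theta)\ge0$
and $f\theta=\lambda(f)\theta$. It is a fixed point in $\HH$ if $f$ is
elliptic, and represents a fixed boundary point if $f$ is parabolic
or hyperbolic.
\item[(H2)] A hyperbolic $f$ fixes exactly two boundary points. They
are represented by isotropic vectors $\theta_\pm$ with
$f\theta_\pm=\lambda(f)^{\pm1}\theta_\pm$, and $f$ translates the
geodesic $\Ax(f)$ between them by $L(f)$.
\end{enumerate}

We note two consequences of (H2). First, a hyperbolic $f$ preserves
no rational fibration over a curve, since the class of a fibre would
be an isotropic eigenvector with eigenvalue $1$. Second, write
$l=a\theta_++b\theta_-+z$ with $z$ orthogonal to $\theta_\pm$. Then
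$ab(\theta_+.\theta_-)>0$, and with $\lambda=\lambda(f)$,
\[
\deg f^n=ab(\theta_+.\theta_-)(\lambda^n+\lambda^{-n})+(z.f^nz).
\]
The last term is bounded, because the form is definite on the
orthogonal complement of $\theta_\pm$. Hence
\begin{equation}\label{ratio}
\deg(f^{n+1})/\deg(f^n)\longrightarrow\lambda(f).
\end{equation}

\section{Orbits and eigenvectors}

In this section $g=\sigma\alpha$ and $\lambda=\lambda(g)$. Put
$T=\{P,Q,R\}$ and $v=l-e_P-e_Q-e_R$. A permutation of $\cB$ acts on
vectors by fixing $l$ and permuting the $e_x$.

The linear map $\alpha$ acts as such a permutation. The involution
$\sigma$ is biregular on the blow-up of $T$, so it permutes
$\cB\setminus T$. Extend this to a permutation $\tau$ of $\cB$ that
fixes $P,Q,R$. On the remaining basis vectors,
$\sigma(l)=l+v$ and $\sigma(e_x)=e_x+v$ for $x\in T$. So, with
$\pi=\tau\alpha$,
\begin{equation}\label{action}
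gz=\pi z+(\pi z.v)\,v\quad\text{for every vector }z.
\end{equation}

\begin{lemma}\label{segments}
If $g$ is in $(p,q,r)$-general position, then $P_0,\dots,P_{p-1}$ are
the points $\pi^iP$ with $-p/2\le i<p/2$, and similarly for $Q$
and $R$.
\end{lemma}

\begin{proof}
The permutation $\tau$ fixes $P$ and agrees with $\sigma$ off
$\Delta$. Since $\pi=\tau\alpha$ and $\pi^{-1}=\alpha\tau$, induction
gives $\pi^iP=P_{2i}$ and $\pi^{-i}P=P_{2i-1}$ as long as the index
is less than $p$.
\end{proof}

\begin{theorem}\label{bound}
Suppose that $g$ is in $(p,q,r)$-general position, with
$1/p+1/q+1/r<1$ and $p\le q\le r$. Then $\lambda>1$ and
\begin{equation}\label{main}
2-\lambda\le\frac3{s_p(\lambda)},\qquad\text{where }
s_p(t)=1+t+\dots+t^{p-1}.
\end{equation}
Both parts of Theorem \ref{first} follow.
\end{theorem}

\begin{proof}
Take $\theta$ as in (H1). Its coefficient of $l$ cannot vanish, so we
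can scale it to be
\[
\theta=l-\sum c(x)e_x,\qquad \sum c(x)^2\le1.
\]
Let $\chi$ be the characteristic function of $T$. By \eqref{action},
$\lambda\theta=\pi\theta+(\pi\theta.v)v$. The coefficient of $l$ gives
$(\pi\theta.v)=\lambda-1$, which is the first equation below, and the
coefficient of $e_x$ gives the second:
\begin{equation}\label{eigen}
\sum_{x\in T}c(\pi^{-1}x)=2-\lambda,\qquad
\lambda c(x)=c(\pi^{-1}x)+(\lambda-1)\chi(x).
\end{equation}

Suppose that $\lambda=1$. Then $c$ is constant on the orbits of $\pi$
and $c(P)+c(Q)+c(R)=1$. By Lemma \ref{segments},
$p\,c(P)^2+q\,c(Q)^2+r\,c(R)^2\le\sum c(x)^2\le1$. The
Cauchy--Schwarz inequality now gives
\[
1=\bigl(c(P)+c(Q)+c(R)\bigr)^2\le\frac1p+\frac1q+\frac1r,
\]
contrary to hypothesis. So $\lambda>1$.

Since $c$ is bounded, we can now iterate the second equation of
\eqref{eigen} to get
\begin{equation}\label{series}
c(\pi^{-1}x)=(\lambda-1)\sum_{n\ge1}\lambda^{-n}\chi(\pi^{-n}x).
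\end{equation}
By Lemma \ref{segments}, the $p$ sets $\pi^iT$ with $-p/2\le i<p/2$
are disjoint. So successive visits of an orbit to $T$ are at least
$p$ steps apart. For $x\in T$ this gives
\[
c(\pi^{-1}x)\le(\lambda-1)\sum_{j\ge1}\lambda^{-jp}
=\frac1{s_p(\lambda)},
\]
and summing over $T$ proves \eqref{main}.

It remains to check the constants in Theorem \ref{first}. In (1) we
may order $p,q,r$ by symmetry. If $p\le3$, then
$2-3\cdot2^{-p/2}<1<\lambda$. If $p\ge4$, then \eqref{main} gives
first $\lambda\ge5/4$ and then, since $s_4(5/4)>11/2$, that
$\lambda>16/11>\sqrt2$. Hence
$s_p(\lambda)>2\lambda^{p-2}>2^{p/2}$, and \eqref{main} gives
$\lambda>2-3\cdot2^{-p/2}$. In (2) we have $3/p<1$, so \eqref{main}
applies, and
\[
2=\deg g\ge\lambda\ge2-3/p\ge2(1-\eps/8)>2e^{-\eps}.\qedhere
\]
\end{proof}

\begin{remark}
If also $P_p=P_{p-1}$, $Q_q=Q_{q-1}$ and $R_r=R_{r-1}$, then $P,Q,R$
lie on distinct cycles of $\pi$ of lengths $p,q,r$. So \eqref{eigen}
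and \eqref{series} give the exact equation
\[
\lambda+\frac1{s_p(\lambda)}+\frac1{s_q(\lambda)}
+\frac1{s_r(\lambda)}=2.
\]
Thus \eqref{main} is an equality in this case when $p=q=r$. For
$(p,q,r)=(2,3,7)$, clearing denominators produces Lehmer's
polynomial, in agreement with Theorem 1.2 of [SB]. The other
assertions of that theorem are not treated here.
\end{remark}

\section{Rigidity and tightness}\label{rigidity}

Write $\Tub_\eps$ for the $\eps$-neighbourhood in $\HH$. A hyperbolic
$g\in Cr_2(k)$ is \emph{$(\eps,B)$-rigid} if
$\Tub_\eps\Ax(g)\cap\Tub_\eps\Ax(h)$ has diameter at most $B$ for
every conjugate $h$ of $g$ with $\Ax(h)\ne\Ax(g)$. It is \emph{rigid}
if this holds for some $\eps,B>0$. It is \emph{tight} if it is rigid
and its only conjugates with axis $\Ax(g)$ are among $g^{\pm1}$.

From now on $g$ is any hyperbolic element of $Cr_2(k)$, with $L=L(g)$
and $\lambda=\lambda(g)$. Fix $o\in\Ax(g)$ and put $\rho=d(l,o)$.
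Since $\deg(g^{-i}fg^i)=\cosh d(g^il,fg^il)$, the triangle inequality
gives
\begin{equation}\label{compare}
\bigl|\cosh^{-1}\deg(g^{-i}fg^i)-d(g^io,fg^io)\bigr|\le2\rho
\end{equation}
for all $f\in Cr_2(k)$ and $i\in\Z$.

\begin{lemma}\label{noether}
For every integer $D\ge1$ there is an integer $N\ge0$ with the
following property. If $f\in Cr_2(k)$ satisfies
$\deg(g^{-i}fg^i)\le D$ for $|i|\le N$, then it does so for all
$i\in\Z$.
\end{lemma}

\begin{proof}
Let $V$ be the vector space of triples of ternary forms of degree $D$
over $k$. Every Cremona transformation $f$ of degree at most $D$ is
represented by some $F\in V$. Fix a triple of forms for each power of
$g$. Substitution then gives a non-zero triple $\Phi_i(F)$
representing $g^{-i}fg^i$, whose coefficients are polynomial
functions of $F$.

Now $\deg(g^{-i}fg^i)\le D$ if and only if some non-zero $G\in V$ is
proportional to $\Phi_i(F)$ over the field of rational functions.
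This says that the linear map $G\mapsto G\times\Phi_i(F)$ on $V$ (the
cross product) is not injective, that is, that its minors of size
$\dim V$ vanish. These minors are polynomials in $F$. By Hilbert's
basis theorem, the ideal that they generate as $i$ runs over $\Z$ is
already generated by those with $|i|\le N$, for some $N$.
\end{proof}

\begin{theorem}\label{rigid}
For every $\eps>0$ there is $B$ such that $g$ is $(\eps,B)$-rigid.
\end{theorem}

\begin{proof}
Choose an integer $D\ge\cosh(L+4\eps+2\rho)$, take $N$ from Lemma
\ref{noether}, and put $B=(2N+1)L+2\eps$. Let $h$ be a conjugate of
$g$ for which the intersection of the two tubes has diameter greater
than $B$. Then $\Ax(g)$ contains a segment, longer than $(2N+1)L$,
whose ends are within $2\eps$ of $\Ax(h)$. So $h$ moves each end by
at most $L+4\eps$, and by convexity the same holds for every point of
the segment.

The segment contains the points $g^io$ with $|i-j|\le N$, for some
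$j$. By \eqref{compare}, $\deg(g^{-i}hg^i)\le D$ for these $i$. By
Lemma \ref{noether}, applied to $g^{-j}hg^j$, this holds for all
$i\in\Z$. So, by \eqref{compare} again, $d(g^io,hg^io)$ is bounded.
Letting $i\to\pm\infty$ shows that $h$ fixes both endpoints of
$\Ax(g)$. Hence $\Ax(h)=\Ax(g)$, by (H2).
\end{proof}

For tightness we use the basic structure theory of linear algebraic
groups [Sp] and two general facts, valid over an algebraically closed
field.

\begin{enumerate}
\item[(A1)] The Zariski closure of a subgroup of $Cr_2(k)$ of bounded
degree is again a subgroup of bounded degree. It is a linear
algebraic group acting rationally on $\PP^2$, and elements of
$Cr_2(k)$ that normalize the subgroup act on its closure by algebraic
automorphisms [BF, Section 2].
\item[(A2)] A connected algebraic group that acts rationally on a
variety acts regularly on some birational model [W]. The
transcendence degree of the field of invariant rational functions is
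the codimension of a general orbit [R].
\end{enumerate}

\begin{proposition}\label{infinite}
Suppose that $g$ normalizes an infinite subgroup $H\subset Cr_2(k)$
of bounded degree. Then either $\lambda$ is a quadratic unit, or
$\ch k=p>0$ and $\lambda$ is a power of $p$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed and, by (A1), that $H$
is a linear algebraic group of positive dimension. For $h\in H$ we
have $(hg)^n\in Hg^n$, so the ratio of $\deg(hg)^n$ to $\deg g^n$ is
bounded above and below. Thus \emph{we may replace $g$ by any element
of $Hg$ without changing $\lambda$}.

The Borel subgroups of $H$ are non-trivial and conjugate in $H$, so
we may assume that $g$ normalizes one of them. Let $A$ have least
dimension among its non-trivial closed connected subgroups that are
normalized by $g$. By minimality $[A,A]$ is trivial, so $A$ is the
product of a torus and a commutative unipotent group. By minimality
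again, one factor is trivial; and if $A$ is unipotent and $\ch k=p>0$,
then $A$ is killed by $p$. So $A$ is a torus or a vector group.

By (A2), $A$ acts regularly on a rational surface. If the general
orbit were a curve, then $g$ would preserve the fibration defined by
the $A$-invariant functions, which is impossible. So there is an open
orbit $O$. Since $A$ is commutative, $O$ is the quotient group of $A$
by a stabilizer subgroup scheme. Hence $O\cong\GG_m^2$ or
$O\cong\GG_a^2$, and $A$ acts as the group of all translations of
$O$. After a conjugation in $Cr_2(k)$, $O$ is the standard copy of
this group in $\PP^2$.

The rest of the reduction is as in [SB] and [CGL]. Since $g$
normalizes the translations, the domain of the rational map
$g:O\dashrightarrow O$ is stable under them, and so is all of $O$.
The same holds for $g^{-1}$. After composing with a translation, $g$
fixes the neutral element. It then conjugates translation by $a$ to
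translation by $g(a)$, so it is an automorphism of the algebraic
group $O$.

If $O=\GG_m^2$, then $g$ is the monomial map of some $M\in GL_2(\Z)$,
and $\deg g^n$ is within a constant factor of $\|M^n\|$. So $\lambda$
is the spectral radius of $M$. Since it exceeds $1$, it is a
quadratic unit.

If $O=\GG_a^2$, then the components of each $g^n$ are additive
polynomials. In characteristic $0$ they are linear, which contradicts
$\lambda>1$. In characteristic $p$ their degrees are powers of $p$.
So every ratio $\deg(g^{n+1})/\deg(g^n)$ lies in $p^{\Z}$, and by
\eqref{ratio} so does $\lambda$.
\end{proof}

Finally, we need the small cancellation theorem [CL, Theorem 2.10] in
the following form.

\begin{enumerate}
\item[(SC)] There is a constant $t>0$ such that, if $f$ is tight and
$(14t,B)$-rigid and $L(f)\ge40B+1200t$, then every non-trivial element
of $\ncl f$ has translation length at least $L(f)$.
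\end{enumerate}

\begin{theorem}\label{tight}
Suppose either that $k$ is finite, or that $\lambda$ is neither a
quadratic unit nor, when $\ch k=p>0$, a power of $p$. Then, for all
sufficiently divisible $n$, the element $g^n$ is tight and
$g\notin\ncl{g^n}$.
\end{theorem}

\begin{proof}
Let $H$ be the subgroup of $Cr_2(k)$ that fixes $\Ax(g)$ pointwise.
It is normalized by $g$, and its elements have degree at most
$\cosh2\rho$, by \eqref{compare}. So $H$ is finite: this is clear if
$k$ is finite, and otherwise follows from Proposition \ref{infinite}.

Choose $m\ge1$ such that $g^m$ centralizes $H$, and let $n$ be a
positive multiple of $m|H|$. For $h\in H$ we have $(gh)^m=g^mh'$ with
$h'\in H$, and therefore $(gh)^n=g^n$.

Suppose that $fg^nf^{-1}$ has axis $\Ax(g)$. Then $g_1=fgf^{-1}$
translates $\Ax(g)$ by $L$, in one direction or the other. So $g_1$
or $g_1^{-1}$ lies in $gH$, and $fg^nf^{-1}=g_1^n=g^{\pm n}$. Also,
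the conjugates of $g^n$ have the same axes as those of $g$. So, by
Theorem \ref{rigid}, $g^n$ is $(14t,B)$-rigid with $B$ independent of
$n$. Hence $g^n$ is tight.

If in addition $n\ge2$ and $nL\ge40B+1200t$, then (SC) shows that
every non-trivial element of $\ncl{g^n}$ has translation length at
least $nL>L$. So $g\notin\ncl{g^n}$.
\end{proof}

\begin{remark}
The introduction of [SB] says that over a finite field $g$ itself is
tight, while the body of that paper proves this for a power of $g$,
as we have done. The power is necessary. Over $\mathbb F_3$, the map
$g(x,y)=(x^2y,xy)$ normalizes the finite group of sign changes, which
therefore preserves $\Ax(g)$, by \eqref{compare}. But conjugating $g$
by $(x,y)\mapsto(-x,y)$ gives $(-x^2y,-xy)$, which is not $g^{\pm1}$.
\end{remark}

\begin{thebibliography}{CGL}

\bibitem[BK]{BK} E. Bedford and K. Kim, \emph{On the degree growth of
birational mappings in higher dimension}, J. Geom. Anal. 14 (2004),
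567--596.

\bibitem[BC]{BC} J. Blanc and S. Cantat, \emph{Dynamical degrees of
birational transformations of projective surfaces}, J. Amer. Math.
Soc. 29 (2016), 415--471.

\bibitem[BF]{BF} J. Blanc and J.-P. Furter, \emph{Topologies and
structures of the Cremona groups}, Ann. of Math. 178 (2013),
1173--1198.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Degree
growth of meromorphic surface maps}, Duke Math. J. 141 (2008),
519--538.

\bibitem[C]{C} S. Cantat, \emph{Sur les groupes de transformations
birationnelles des surfaces}, Ann. of Math. 174 (2011), 299--340.

\bibitem[CGL]{CGL} S. Cantat, V. Guirardel and A. Lonjou,
\emph{Elements generating a proper normal subgroup of the Cremona
group}, arXiv:1907.03450.

\bibitem[CL]{CL} S. Cantat and S. Lamy, \emph{Normal subgroups in the
Cremona group}, with an appendix by Y. de Cornulier, Acta Math. 210
(2013), 31--94.

\bibitem[DP]{DP} T. Delzant and P. Py, \emph{K\"ahler groups, real
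hyperbolic spaces and the Cremona group}, with an appendix by
S. Cantat, Compos. Math. 148 (2012), 153--184.

\bibitem[M]{M} C. T. McMullen, \emph{Dynamics on blowups of the
projective plane}, Publ. Math. IH\'ES 105 (2007), 49--89.

\bibitem[R]{R} M. Rosenlicht, \emph{Some basic theorems on algebraic
groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Some effectivity
questions for plane Cremona transformations in the context of
symmetric-key cryptography}, arXiv:1311.6608.

\bibitem[Sp]{Sp} T. A. Springer, \emph{Linear algebraic groups},
second edition, Birkh\"auser, 1998.

\bibitem[W]{W} A. Weil, \emph{On algebraic groups of
transformations}, Amer. J. Math. 77 (1955), 355--391.

\end{thebibliography}
\end{document}
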